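\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\univ}{\mathcal{U}}
\newcommand{\Omegann}{\Omega_{\neg\neg}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dec}{\mathtt{Dec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\is}{\mathrel{{\downarrow}{=}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}
\title{Recovering an Oracle from its Permutation Group without Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Swan's theorem that, up to double negation, an oracle modality is determined by the permutation group it induces on the natural numbers. The original proof uses wreath products, presented as loop spaces, and an unbounded search justified by the axiom of Markov induction. Ours uses one identity between three permutations and reads off each bit of the oracle by evaluating a word at a single fixed point.

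  The proof needs neither Markov induction nor Markov's principle. It also shows that an embedding of the groups already gives a Turing reduction, again up to double negation.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Oracle modalities and permutation groups}

Hyland showed that the Turing degrees can be found among the subtoposes of the effective topos \cite[Section 17]{Hyl82}. Swan \cite{Swa24} carried this idea into homotopy type theory, where an oracle \(\chi\) gives rise to a modality \(\bigcirc_\chi\), and the permutations of \(\bigcirc_\chi \NN\) play the part of the permutations of \(\NN\) computable from \(\chi\). His principal application \cite[Theorem 8.3]{Swa24} is that two oracles whose permutation groups are isomorphic have, up to double negation, the same Turing degree. The isomorphism is not assumed to be computable. This is the theorem we reprove.

Its classical counterpart is due to Morozov \cite{Mor97}: the group of \(A\)-computable permutations embeds in the group of \(B\)-computable permutations exactly when \(A \leq_T B\).

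\subsection{Proofs by unbounded search}

Swan codes an oracle using four permutations, so that each of the two possible answers to a query is equivalent to an inequality between certain words in them. The permutations are built as loops in \(\sum_{X : \univ} \univ^X\), and a calculation of homotopy fibres shows that the inequalities survive the passage to \(\univ\). To answer a query, he then searches in parallel for a point witnessing one of the two inequalities. That this search succeeds follows from a relativised Markov's principle, which he derives from an additional axiom, Markov induction.

Dimitrov, Harizanov and Morozov \cite[Section 2]{DHM18}, in extending Morozov's theorem, also argue by search.\footnote{Our comparison on the classical side is with this proof. We have not seen the text of \cite{Mor97}.} They use commutators formed from four permutations to enumerate a set relative to the second oracle, and then do the same for its complement.

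In both proofs the search is there because the point witnessing an inequality may depend on the query.

\subsection{A proof by evaluation}
\label{sec:idea}

We avoid the search by using words that take only two values, the same two for every query. In classical terms, the whole argument is as follows.

Let \(A \subseteq \NN\) and picture \(\ZZ \times \ZZ\) as a row of columns. Let \(s\) move every column one step to the right, let \(r\) push column \(0\) one step up, and let \(f\) turn column \(x\) upside down when \(|x| \in A\). Then
\[
  (s^{-n} f s^n)\, r\, (s^{-n} f s^n) =
  \begin{cases}
    r & n \notin A \\
    r^{-1} & n \in A.
  \end{cases}
\]
Suppose an embedding sends \(s, r, f\) to \(B\)-computable permutations \(S, R, F\), and let \(W_n\) be the same word in these. Since \(R \neq R^{-1}\), we can fix a point \(u\) with \(R(u) \neq R^{-1}(u)\). Then \(n \in A\) if and only if \(W_n(u) \neq R(u)\), and so \(A \leq_T B\).

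The only choices made are those of \(S, R, F\) and \(u\). Constructively, these four choices can be made under the double negation that is already in the statement, which is why no form of Markov's principle is required.

Coding by columns and a shift is an old device, going back at least to the wreath product embeddings of B.~H.~Neumann and H.~Neumann \cite{NN59}, and it appears in both proofs above. Our words have the same shape as those Nies and Sorbi use to build a group with a hard word problem \cite[Theorem 5.1]{NS16}. Fixing one non-trivial element in advance is familiar from Kuznetsov's solution of the word problem for recursively presented simple groups \cite[Chapter IV]{LS77}. What we add is the choice of a two-valued family of words, and the resulting removal of the search and of the axiom behind it.

\section{Background, terminology and notation}

We work in homotopy type theory \cite{Uni13} with nullification. As in \cite{Swa24}, we assume a small type \(\Omegann\) classifying the \(\neg\neg\)-stable propositions, which is needed to state the theorem. We assume no other axioms, and from \cite{Swa24} we take only definitions.

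\begin{notation}
  We write \(\dec(P)\) for \(P + \neg P\), \(\Omega(\univ, Y)\) for the loop space \(Y = Y\), and \(\Aut(Y)\) for the type of equivalences \(Y \simeq Y\) under composition.
\end{notation}

\subsection{Modalities}

Given a family of types \(B : A \to \univ\), a type \(Z\) is \emph{\(B\)-null} if each map \(Z \to Z^{B(a)}\) forming constant functions is an equivalence. The \emph{nullification} of \(B\) is a modality \(\bigcirc\), with unit \(\eta : X \to \bigcirc X\), whose \emph{modal} types are the \(B\)-null types. A type \(P\) is \emph{connected} if \(\bigcirc P\) is contractible. We use the following general facts, due to Rijke, Shulman and Spitters \cite[Sections 1 and 2]{RSS20}.

\begin{enumerate}
\item[(M1)] Every \(\bigcirc X\) is modal, as are the identity types of any modal type.
\item[(M2)] If \(Z(u)\) is modal for all \(u : \bigcirc X\), then every element of \(\prod_{x : X} Z(\eta x)\) extends uniquely along \(\eta\) to an element of \(\prod_{u : \bigcirc X} Z(u)\).
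\item[(M3)] \(P\) is connected if and only if \(Z \to Z^P\) is an equivalence for every modal \(Z\).
\item[(M4)] Two modalities with the same connected types are equal.
\end{enumerate}

Thus, when our goal is a modal type, we may assume that a given element of \(\bigcirc X\) has the form \(\eta x\). In particular we may use a proof of \(\bigcirc P\) as a proof of \(P\). By nullity, we may also assume \(B(a)\) for any given \(a\).

\subsection{\(\neg\neg\)-Sheafification}

\begin{defn}
  The type \(\nabla_0 X\) consists of the predicates \(\xi : X \to \Omegann\) such that \(\neg\neg \sum_{x} \xi(x)\), and such that \(\xi(x)\) and \(\xi(y)\) together imply \(\neg\neg (x = y)\). We write \(\xi \is x\) for \(\xi(x)\), and \(\xi\dn\) for \(\sum_x \xi(x)\). The unit \(\iota : X \to \nabla_0 X\) sends \(x\) to the predicate \(\lambda y. \neg\neg(x = y)\).
\end{defn}

Directly from the definition, \(\xi \is x\) implies \(\xi = \iota x\). We therefore have the first of the following two properties, and the second follows by evaluating both sides at \(y\).
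\begin{equation}
  \label{eq:nabla}
  \neg\neg \sum_{x : X} (\xi = \iota x),
  \qquad\qquad
  \iota x = \iota y \;\to\; \neg\neg (x = y).
\end{equation}
When \(G\) is a group, \(\nabla_0 G\) carries the induced group structure, for which \(\iota\) is a homomorphism.

For \(\xi : \nabla_0 2\), the type \(\xi\dn\) is a proposition, since \(2\) has decidable equality. Also, if one value is impossible then \(\xi\) takes the other, because \(\neg\neg\,\xi\dn\) holds and each \(\xi \is b\) is \(\neg\neg\)-stable.

\subsection{Oracles}

\begin{defn}
  In this paper an \emph{oracle} is a map \(\chi : \NN \to \nabla_0 2\). Its \emph{oracle modality} \(\bigcirc_\chi\) is the nullification of the family \(n \mapsto \chi(n)\dn\). We write \(\chi \leq_T \chi'\) when all \(\bigcirc_\chi\)-connected types are \(\bigcirc_{\chi'}\)-connected, and \(\chi \equiv_T \chi'\) when \(\bigcirc_\chi = \bigcirc_{\chi'}\).
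\end{defn}

When the goal is \(\bigcirc_\chi\)-modal we may assume \(\chi(n) \is b\) for some \(b : 2\). We call this \emph{querying \(\chi\) at \(n\)}.

\section{Two facts about oracle modalities}

Both lemmas in this section are routine, and we prove them to keep the paper self-contained. The first is the usual criterion for reducibility; compare \cite[Section 3.2]{Swa24} and \cite[Section 3]{AB26}.

\begin{lemma}
  \label{lem:reduce}
  If \(\bigcirc_{\chi'}(\chi(n)\dn)\) holds for every \(n\), then \(\chi \leq_T \chi'\).
\end{lemma}

\begin{proof}
  As \(\chi(n)\dn\) is a proposition, any two elements of \(\bigcirc_{\chi'}(\chi(n)\dn)\) are equal, by (M1) and (M2). So \(\chi(n)\dn\) is \(\bigcirc_{\chi'}\)-connected. By (M3) every \(\bigcirc_{\chi'}\)-modal type is then \(\bigcirc_\chi\)-modal, and by (M3) again \(\chi \leq_T \chi'\).
\end{proof}

The second says that we can compare two values computed from an oracle.

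\begin{lemma}
  \label{lem:compare}
  Let \(\bigcirc\) be an oracle modality and \(X\) a type with decidable equality. For all \(x, y : X\) and \(u, v : \bigcirc X\) we have the following.
  \begin{enumerate}
  \item If \(x \neq y\), then \(\eta x \neq \eta y\).
  \item \(\bigcirc \dec(u = v)\).
  \item If \(\neg\neg (u = v)\), then \(u = v\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), let \(P\) be a proposition with \(\neg\neg P\). The map \(\Omegann \to \Omegann^P\) has inverse \(Q \mapsto \prod_{p : P} Q(p)\). Indeed, this product is equivalent to \(Q(p)\) for any \(p : P\), and \(P \to Q_0\) is equivalent to \(Q_0\) for any \(\neg\neg\)-stable proposition \(Q_0\). Hence \(\Omegann\) is modal, and the predicate \(\iota x : X \to \Omegann\) extends to \(\bigcirc X\). The extension is true at \(\eta x\) and false at \(\eta y\).

  For (2), the goal is modal, so we may assume \(u = \eta x\) and \(v = \eta y\). We decide whether \(x = y\) and apply (1).

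  For (3), the goal \(u = v\) is modal, so by (2) we may assume \(\dec(u = v)\), and the negative case is excluded by hypothesis.
\end{proof}

In particular \(\bigcirc X\) is a set \cite[Corollary 7.2.3]{Uni13}, so \(\Aut(\bigcirc X)\) is a group.

\section{Turing degrees and permutation groups}

The second part of the following theorem is \cite[Theorem 8.3]{Swa24}, now without the assumption of Markov induction.

\begin{thm}
  \label{thm:main}
  Let \(\chi, \chi' : \NN \to \nabla_0 2\) be oracles, and let
  \[
    \theta : \nabla_0(\Omega(\univ, \bigcirc_\chi \NN)) \to \nabla_0(\Omega(\univ, \bigcirc_{\chi'} \NN))
  \]
  be a group homomorphism.
  \begin{enumerate}
  \item If \(\theta\) is injective, then \(\neg\neg (\chi \leq_T \chi')\).
  \item If \(\theta\) is an isomorphism, then \(\neg\neg (\chi' \equiv_T \chi)\).
  \end{enumerate}
\end{thm}

By univalence and a bijection \(\NN \simeq \ZZ \times \ZZ\), the two loop spaces are isomorphic as groups to
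\[
  G := \Aut(\bigcirc_\chi (\ZZ \times \ZZ))
  \qquad\text{and}\qquad
  H := \Aut(\bigcirc_{\chi'} \NN).
\]
We may therefore regard \(\theta\) as a homomorphism \(\nabla_0 G \to \nabla_0 H\). We first construct the three permutations of Section~\ref{sec:idea} in \(G\).

\begin{lemma}
  \label{lem:words}
  There are \(s, r, f : G\) with \(r \neq r^{-1}\) such that the words
  \[
    w_n := (s^{-n} f s^n)\, r\, (s^{-n} f s^n)
  \]
  satisfy \(w_n = r^{(-1)^b}\) whenever \(\chi(n) \is b\).
\end{lemma}

\begin{proof}
  Let \(\delta(x)\) be \(1\) for \(x = 0\) and \(0\) for all other integers \(x\). By (M2) we can define maps from \(\bigcirc_\chi(\ZZ \times \ZZ)\) to itself by
  \begin{align*}
    s(\eta(x, y)) &= \eta(x + 1, y), \\
    r(\eta(x, y)) &= \eta(x, y + \delta(x)), \\
    f(\eta(x, y)) &= \eta(x, (-1)^c y) \qquad \text{whenever } \chi(|x|) \is c.
  \end{align*}
  The last line specifies a function on \(\chi(|x|)\dn\), and so a unique element of \(\bigcirc_\chi(\ZZ \times \ZZ)\), since that type is null.

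  By (M1) and (M2), to prove two such maps equal it is enough to compare them at each \(\eta(x, y)\), and while doing so we may query \(\chi\). The maps \(s\) and \(r\) have the evident inverses, and querying at \(|x|\) shows that \(f\) is its own inverse. So all three lie in \(G\). We have \(r \neq r^{-1}\) because they send \(\eta(0,0)\) to \(\eta(0, 1)\) and \(\eta(0, -1)\), which differ by Lemma~\ref{lem:compare}(1).

  Now suppose \(\chi(n) \is b\). To evaluate \(w_n\) at \(\eta(x, y)\), query \(\chi\) at \(|x + n|\), with answer \(c\). Then \(s^{-n} f s^n\) sends \(\eta(x, z)\) to \(\eta(x, (-1)^c z)\) for every \(z\), and so
  \[
    w_n(\eta(x, y)) = \eta(x, y + (-1)^c \delta(x)).
  \]
  If \(x = 0\) then \(c = b\), and otherwise \(\delta(x) = 0\). In either case the right hand side is \(r^{(-1)^b}(\eta(x, y))\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose that \(\theta\) is injective. Our goal is a negation, so we may assume finitely many statements whose double negations we know. By \eqref{eq:nabla} we may thus take \(S, R, F : H\) with
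  \[
    \theta(\iota s) = \iota S, \qquad \theta(\iota r) = \iota R, \qquad \theta(\iota f) = \iota F.
  \]
  Put \(W_n := (S^{-n} F S^n) R (S^{-n} F S^n)\). Since \(\theta\) and \(\iota\) are homomorphisms, we have \(\theta(\iota w_n) = \iota W_n\) and \(\theta(\iota (r^{-1})) = \iota (R^{-1})\). Lemma~\ref{lem:words} and \eqref{eq:nabla} then give
  \begin{equation}
    \label{eq:transfer}
    \chi(n) \is b \;\to\; \neg\neg \bigl(W_n = R^{(-1)^b}\bigr).
  \end{equation}

  We also have \(R \neq R^{-1}\), since otherwise injectivity would give \(\iota r = \iota(r^{-1})\), and so \(\neg\neg(r = r^{-1})\). If there were no \(u : \bigcirc_{\chi'} \NN\) with \(R(u) \neq R^{-1}(u)\), then \(R\) and \(R^{-1}\) would agree everywhere by Lemma~\ref{lem:compare}(3). As our goal is still a negation, we may fix such a \(u\).

  By Lemma~\ref{lem:reduce} it now suffices to prove \(\bigcirc_{\chi'}(\chi(n)\dn)\) for each \(n\). This type is modal, so by Lemma~\ref{lem:compare}(2) we may split into two cases.
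  \begin{itemize}
  \item If \(W_n(u) = R(u)\), then \(W_n \neq R^{-1}\) by the choice of \(u\). So \eqref{eq:transfer} rules out the value \(1\), and \(\chi(n) \is 0\).
  \item If \(W_n(u) \neq R(u)\), then \(W_n \neq R\). So \eqref{eq:transfer} rules out the value \(0\), and \(\chi(n) \is 1\).
  \end{itemize}
  This proves (1). For (2), apply (1) to \(\theta\) and to \(\theta^{-1}\). Double negation preserves conjunction, and by (M4) the two reductions together give \(\chi' \equiv_T \chi\).
\end{proof}

\begin{rmk}
  Injectivity was used only to know that \(\theta(\iota r) \neq \theta(\iota (r^{-1}))\), so part (1) holds for every homomorphism with this property.
\end{rmk}

\section{Conclusion and future work}

We have recovered an oracle from its permutation group by evaluating, for each \(n\), a word of length \(4n + 3\) at a point that does not depend on \(n\). Apart from univalence, which turns the loops in the statement into permutations, the argument takes place entirely among sets. In particular the theorem holds in the underlying type theory, independently of the axioms that \cite{Swa24} uses for synthetic computability.

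\subsection*{Formalisation} Swan has checked the key lemma of his proof in cubical Agda. The proof given here has not been formalised, and it would be natural to add it to that development.

\subsection*{Oracles with infinitely many values} Like the original theorem, ours concerns oracles with values in \(2\). Swan treats oracles \(\NN \to \nabla_0 \NN\) by replacing them with their graphs \cite[Section 5.3]{Swa24}, a step that does use Markov induction. We leave open whether Theorem~\ref{thm:main} holds for such oracles without it.

\end{document}
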